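\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\obj}{\mathtt{Obj}}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\cost}{\mathtt{cost}}
\newcommand{\K}{\mathcal{K}}

\title{Simpler Rank Aggregation under Fairness Constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rank aggregation turns the rankings of $n$ voters over $d$ candidates into a single ranking. In its fair variant, the number of top-$k$ positions given to each group of candidates must lie between prescribed bounds. For the Kendall tau distance, Chakraborty, Das, Dey and Yan (IJCAI'25) proved that a $(2+\varepsilon)$-approximation can be found in time $O(d^3\log d+nd^2)$ for every fixed $\varepsilon>0$. Their proof rests on the polynomial-time approximation scheme (PTAS) for unconstrained rank aggregation.

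In this paper, we give a short proof that uses neither the PTAS nor any other outside result. We choose the top $k$ candidates greedily by a reweighted Borda score, and copy all remaining comparisons from a single voter. The analysis looks at one pair of candidates at a time. It also gives more: the algorithm is deterministic, has approximation factor $2$, and runs in time $O(nd^2)$, for any number of groups.
\end{abstract}

\section{Introduction}

Hiring committees, admission panels and search engines all have to merge conflicting rankings of the same candidates. A standard rule, due to Kemeny~\cite{kemeny}, selects a ranking that has the fewest pairwise disagreements with the inputs. Computing it is NP-hard~\cite{btt,dkns}, but the problem has a PTAS~\cite{kms,ms}.

When the leading positions carry a benefit, one may also want every group of candidates to receive its share of them. Wei et al.~\cite{wei} and Chakraborty et al.~\cite{cdks} brought this requirement to rank aggregation. We work with the formulation of~\cite{cdks}.

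\begin{definition}[Fair Ranking]\label{def:fair}
Let $G_1,\dots,G_g$ be non-empty groups that partition the $d$ candidates, let $\bar\alpha,\bar\beta\in[0,1]^g$, and let $1\le k\le d$ be an integer. Write $\ell_i:=\lfloor\alpha_i k\rfloor$ and $u_i:=\lceil\beta_i k\rceil$. A set $P$ of candidates is \emph{colorful} if
\[
|P|=k \qquad\text{and}\qquad \ell_i\le |P\cap G_i|\le u_i \quad\text{for } i=1,\dots,g.
\]
A ranking is \emph{$(\bar\alpha,\bar\beta)$-$k$-fair}, or just \emph{fair}, if its top $k$ candidates form a colorful set.
\end{definition}

The \emph{fair rank aggregation} problem applies Kemeny's rule to fair rankings only. A $3$-approximation follows from~\cite{wei,cdks}. The main theorem of Chakraborty, Das, Dey and Yan~\cite[Theorem~7]{cddy} gives a $(2+\varepsilon)$-approximation in time $O(d^3\log d+nd^2)$, for every fixed $\varepsilon>0$. Their algorithm finds a colorful top set $L$ that minimizes the disagreements between $L$ and its complement, and then orders the two sides with the PTAS. The first step costs at most the optimum, and the second at most $1+\varepsilon$ times the optimum. The PTAS is by far the hardest ingredient, and this accounting needs it: with an elementary $2$-approximation in its place, the bound goes back to $3$.

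\subsection{Our contribution}

We show that the elementary ordering step is enough once $L$ is chosen differently. This gives a deterministic $2$-approximation in time $O(nd^2)$ (Theorem~\ref{thm:main}), and hence the main theorem of~\cite{cddy} for all $\varepsilon>0$ at once. The proof is self-contained.

The idea is to let the choice of $L$ account for the ordering step as well. Suppose we order both sides as a random voter does, and consider two candidates $a,b$ such that a fraction $x$ of the voters prefer $b$. Per voter, the pair costs $2x(1-x)$ in expectation if it lies on one side, and $x$ if $a\in L$ and $b\notin L$. So we charge $2x(1-x)$ to every pair, and an extra $f(x)$ to a separated pair. We need two things from $f$:
\begin{itemize}
\item $x\le 2x(1-x)+f(x)\le 2x$, so that the charge covers the cost without exceeding twice the cost;
\item $f(x)+f(1-x)=1$, so that the total charge is linear in $L$ and can be minimized by sorting.
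\end{itemize}
The polynomial $f(x)=2x^2-x(2x-1)^2$ does both.

To our knowledge, this way of choosing $L$ is new. The other ingredients are not. The plan of first splitting and then ordering is from~\cite{cddy}. Greedy selection under quotas, and moving the selected set to the front of an input ranking, appear in~\cite{cdks}. Lemma~\ref{lem:linear} is the classical count of scores in a tournament~\cite{landau}; for the original weights, its effect on a single swap is computed in~\cite{cddy}. Copying a random voter, with its cost $2x(1-x)$, is the \textsc{Pick-a-Perm} algorithm analyzed in~\cite{acn}. A nonlinear function with $f(x)+f(1-x)=1$ was used by Ailon~\cite{ailon} for a different purpose, namely rounding a linear program.

\subsection{Other related works}

Ando and Yokoi~\cite{ay} observed that the colorful sets are the bases of a matroid, and extended the $(2+\varepsilon)$-approximation framework of~\cite{cddy} to arbitrary matroids. For a single input ranking, they reduced the problem to finding a minimum-weight base.

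Chakraborty, Mazumdar, Saha and Yan~\cite{cmsy} gave a $2$-approximation for the Spearman footrule distance, which yields a factor of $4$ for Kendall tau. For a constant number of groups, Chakraborty, Le and Yan~\cite{cly} solved the footrule problem exactly by randomized determinant computations, and deduced a factor of $2$ for Kendall tau. Their result also covers partial inputs and constantly many constrained prefixes. Ours covers full rankings and one prefix, with no limit on the number of groups. The paper~\cite{cddy} also contains a $2.881$-approximation for general fairness notions, which we do not revisit.

\section{Preliminaries}

\paragraph{Notations.} The candidates are $[d]=\{1,\dots,d\}$. We write $a\prec_\pi b$ if the ranking $\pi$ puts $a$ ahead of $b$. For $P\subseteq[d]$, let $\pi^P$ be the ranking that lists $P$ first and $[d]\setminus P$ afterwards, each in the order given by $\pi$. For example, if $\pi=(4,2,5,1,3)$ and $P=\{1,2\}$, then $\pi^P=(2,1,4,5,3)$.

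\paragraph{Distance metric and fair rank aggregation.} The \emph{Kendall tau distance} $\K(\pi,\sigma)$ is the number of pairs $\{a,b\}$ that $\pi$ and $\sigma$ order differently.

\begin{definition}[Fair Rank Aggregation]
The input is a list $S$ of $n\ge1$ rankings of $[d]$, possibly with repetitions, together with the data of Definition~\ref{def:fair}. The goal is a fair ranking $\sigma$ that minimizes $\obj(\sigma):=\sum_{\pi\in S}\K(\pi,\sigma)$.
\end{definition}

We assume that a fair ranking exists, and denote the minimum by $\opt$. A \emph{$c$-approximation} is a fair ranking $\sigma$ with $\obj(\sigma)\le c\cdot\opt$.

\paragraph{Weighted tournament.} For distinct candidates $a,b$, let $w(a,b)$ be the fraction of the rankings in $S$ that put $a$ ahead of $b$. Then $w(a,b)+w(b,a)=1$, and counting disagreements pair by pair gives
\begin{equation}\label{eq:obj}
\obj(\sigma)=n\sum_{a\prec_\sigma b}w(b,a).
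\end{equation}

\section{Colorful Bi-partition on a Reweighted Tournament}

In this section, we choose the top $k$ candidates. Let
\[
f(x):=2x^2-x(2x-1)^2 .
\]
For $x\in[0,1]$ and $y=1-x$, we have
\begin{gather}
f(x)+f(y)=2x^2+2y^2-(x+y)(x-y)^2=1, \label{eq:sum}\\
2x(1-x)+f(x)=2x-x(2x-1)^2\in[x,\,2x]. \label{eq:range}
\end{gather}
The first line uses $x+y=1$, and the second uses $0\le(2x-1)^2\le1$. Define the \emph{cost} of a set $P\subseteq[d]$ and the \emph{score} of a candidate $a$ by
\[
\cost(P):=\sum_{a\in P,\ b\notin P}f(w(b,a)),
\qquad
s(a):=\sum_{b\ne a}f(w(b,a)).
\]
These quantities may be negative, which causes no difficulty.

\begin{theorem}\label{thm:partition}
Given the weights $w$, a colorful set $L$ of minimum cost can be found in time $O(d^2)$.
\end{theorem}

\paragraph{Description of the algorithm.} Sort each group $G_i$ by non-decreasing score. Call its first $\ell_i$ members \emph{mandatory}, and call its next $u_i-\ell_i$ members (or as many as remain) \emph{optional}. Let $L$ consist of all mandatory candidates and the $k-\sum_i\ell_i$ optional candidates of smallest score. Ties are broken arbitrarily.

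\paragraph{Running time.} The scores take $O(d^2)$ time, and sorting takes $O(d\log d)$ time.

\paragraph{Optimality guarantee.} Up to a constant, the cost of a set is its total score.

\begin{lemma}\label{lem:linear}
If $|P|=k$, then $\sum_{a\in P}s(a)=\cost(P)+\binom k2$.
\end{lemma}

\begin{proof}
On the left, the terms $f(w(b,a))$ with $b\notin P$ add up to $\cost(P)$. Each pair $\{a,b\}\subseteq P$ contributes $f(w(b,a))+f(w(a,b))$, which equals $1$ by~\eqref{eq:sum}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:partition}]
By Lemma~\ref{lem:linear}, it suffices to minimize the total score. Take any colorful set $P$ and, for every $i$, replace $P\cap G_i$ by the first $|P\cap G_i|$ members of $G_i$. The total score does not increase, and the new set consists of all mandatory candidates and $k-\sum_i\ell_i$ optional ones. Every set of this form is colorful, and $L$ has the smallest total score among them.
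\end{proof}

\section{Approximating the Fair Aggregate Ranking}

We now prove our main result.

\begin{theorem}\label{thm:main}
Fair rank aggregation has a deterministic $2$-approximation algorithm with running time $O(nd^2)$. In particular, for every $\varepsilon>0$, it has a $(2+\varepsilon)$-approximation algorithm with running time $O(d^3\log d+nd^2)$.
\end{theorem}

\paragraph{Description of the algorithm.} Algorithm~\ref{alg:main} moves the set $L$ of Theorem~\ref{thm:partition} to the front of each input ranking, and keeps the best outcome. The output is fair because $L$ is colorful.

\begin{algorithm}[ht]
\caption{\textsc{Fair Aggregation by Reweighted Scores}}\label{alg:main}
\begin{algorithmic}[1]
\State Compute $w(a,b)$ for all $a\ne b$
\State Find a colorful set $L$ of minimum cost, using Theorem~\ref{thm:partition}
\State \Return the ranking $\pi^L$, $\pi\in S$, with the smallest value of $\obj$
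\end{algorithmic}
\end{algorithm}

\paragraph{Running time of Algorithm~\ref{alg:main}.} Line~1 takes $O(nd^2)$ time and Line~2 takes $O(d^2)$ time. In Line~3, each of the $n$ rankings is built and evaluated in $O(d^2)$ time by~\eqref{eq:obj}. Since $n^3f(w(b,a))$ is an integer, the arithmetic can be done exactly on integers with $O(\log(nd))$ bits.

\paragraph{Approximation guarantee.} Let $Q:=\sum_{\{a,b\}}2\,w(a,b)\,w(b,a)$, summed over all unordered pairs of candidates. For $P\subseteq[d]$, define the \emph{total charge}
\[
\Phi(P):=n\,\bigl(Q+\cost(P)\bigr).
\]
As $Q$ does not depend on $P$, the set $L$ minimizes $\Phi$ among all colorful sets.

\begin{lemma}\label{lem:sandwich}
Let $\sigma$ be any ranking, and let $P$ be the set of its top $k$ candidates. Then
\[
\frac1n\sum_{\pi\in S}\obj(\pi^P)\;\le\;\Phi(P)\;\le\;2\,\obj(\sigma).
\]
\end{lemma}

\begin{proof}
All three quantities are $n$ times a sum over pairs of candidates. We drop the factor $n$ and compare them pair by pair. Fix a pair with $a\prec_\sigma b$, and let $x=w(b,a)$. By~\eqref{eq:obj}, the pair contributes $2x$ on the right.

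Suppose that $a$ and $b$ are both in $P$ or both outside $P$. Then $\pi^P$ orders them as $\pi$ does. So it pays $x$ for a fraction $1-x$ of the inputs $\pi$, and pays $1-x$ for a fraction $x$ of them. The pair therefore contributes $2x(1-x)$ on the left. It contributes the same amount in the middle, and $2x(1-x)\le 2x$.

Otherwise $a\in P$ and $b\notin P$, because $P$ is a prefix of $\sigma$. Every $\pi^P$ puts $a$ ahead of $b$, so the pair contributes $x$ on the left. In the middle it contributes $2x(1-x)+f(x)$, which lies between $x$ and $2x$ by~\eqref{eq:range}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\sigma^*$ be an optimal fair ranking, and let $L^*$ be the colorful set of its top $k$ candidates. Then
\begin{align*}
\min_{\pi\in S}\obj(\pi^L)\le\frac1n\sum_{\pi\in S}\obj(\pi^L)
&\le\Phi(L) &&\text{(Lemma~\ref{lem:sandwich}, for any ranking with top set $L$)}\\
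&\le\Phi(L^*) &&\text{(by the choice of $L$)}\\
&\le2\,\opt &&\text{(Lemma~\ref{lem:sandwich}, for $\sigma^*$).}\qedhere
\end{align*}
\end{proof}

\section{Conclusion and Future Work}

We have shown that a reweighted score makes the PTAS unnecessary for approximating the fair aggregate ranking within a factor of $2$. The quotas entered the argument only when we minimized a total score over colorful sets. The same proof therefore applies to any family of $k$-element top sets over which linear functions can be minimized efficiently. For the bases of a matroid, the greedy algorithm does this, so the factor $2+\varepsilon$ of~\cite{ay} also becomes $2$.

The factor $2$ is tight for Algorithm~\ref{alg:main} (see the appendix). We leave open whether another algorithm can go below $2$, and whether a similar charge exists when several prefixes are constrained.

\appendix
\section{Tight Instance for Algorithm~\ref{alg:main}}

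The standard example for returning the best input ranking applies here too. Take $n\ge2$, $k=d=2n$, and a single group with $\alpha_1=\beta_1=1$, so that every ranking is fair. For $i=1,\dots,n$, let $\pi_i$ be the identity ranking with candidates $2i-1$ and $2i$ exchanged. The identity has objective value $n$, so $\opt\le n$. The algorithm has $L=[d]$ and returns some $\pi_i$, whose objective value is $2(n-1)$. Its ratio is thus at least $2-2/n$.

\end{document}
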